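\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\lam{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\ph{\varphi}
\def\cc{{\mathfrak c}}
\def\dd{{\mathfrak d}}
\def\lc{({<}\cc)}
\def\Sg{{\bf\Sigma}}
\def\Pg{{\bf\Pi}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TS{{\mathbb S}}
\def\DD{{\mathbb D}}
\def\CC{{\mathbb C}}
\def\AD{{\mathbb A}}
\def\Add{{\rm Add}}
\def\dom{{\rm dom}}
\def\cf{{\rm cf}}
\def\res{{\upharpoonright}}
\def\su{\subseteq}
\def\forces{\Vdash}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large Exact lengths of the $\ka$-Borel and $\lc$-Borel hierarchies}
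\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
Miller proved that the $\om_1$-Borel hierarchy on $2^\om$ has length $\om_2$
under MA$_{\om_1}$, and length $\om_1$ or $\om_1+1$ in the Cohen real model.
He asked for the length of the $\lc$-Borel hierarchy when MA holds and $\cc$
is weakly inaccessible. We show that it lies between $\om_1+1$ and $\cc$, that
both bounds are possible values, and that so is $\be+3$ for every uncountable
$\be<\cc$. We also show that in the Cohen real model the $\om_1$-Borel
hierarchy has length exactly $\om_1$. More generally, after any number of
Cohen reals are added to a model of GCH, the $\ka$-Borel hierarchy for
infinite $\ka<\cc$ has length $\om_1$ if $\cf(\ka)>\om$ and length $\ka^+$ if
$\cf(\ka)=\om$.
\end{quote}

Borel hierarchies with uncountable unions have recently been studied in
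nonseparable spaces by Agostini, Chapman, Motto Ros and Pitton \cite{acmp},
Chapman \cite{chapman}, and Dimonte and Motto Ros \cite{dimonte}. Our theorems
are about the Cantor space, as in Miller \cite{miller}, although the proofs
pass through larger products $2^I$.

\bigskip\noindent
For an infinite cardinal $\ka$, the $\ka$-Borel subsets of $2^I$, with the
product topology, are arranged in levels:
\begin{enumerate}
\item $\Sg_0(\ka)=\Pg_0(\ka)$ is the family of clopen sets.
\item For $\al>0$, the $\Sg_\al(\ka)$ sets are the unions of at most $\ka$
sets from $\bigcup_{\be<\al}\Pg_\be(\ka)$.
\item The $\Pg_\al(\ka)$ sets are their complements.
\end{enumerate}
Allowing all unions of fewer than $\cc$ sets gives the classes $\Sg_\al\lc$
and $\Pg_\al\lc$. We use these only under MA. Then $\cc$ is regular, so
$\Sg_\al\lc=\bigcup_{\ka<\cc}\Sg_\al(\ka)$. The \emph{length} of a hierarchy
is the least $\al\geq1$ such that $\Sg_\al=\Pg_\al$ on $2^\om$. Equivalently,
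it is the least $\al$ such that all subsets of $2^\om$ in the hierarchy are
$\Sg_\al$. The length is at most $\ka^+$ for the $\ka$-Borel sets and at most
$\cc$ for the $\lc$-Borel sets.

Miller \cite[Theorem 2, Remark 6]{miller} showed that under MA the $\ka$-Borel
hierarchy has length $\ka^+$ for each infinite $\ka<\cc$. So the $\lc$-Borel
hierarchy has length $\cc$ if $\cc$ is a successor cardinal. He asked for its
length when $\cc$ is weakly inaccessible, and noted the lower bound $\om_1$
\cite[Question 7]{miller}. Theorem \ref{ma} raises this bound to $\om_1+1$.
Theorem \ref{values} shows that $\om_1+1$ and $\cc$ are the best provable
bounds, and that at most three consecutive ordinals between them can fail to
be possible lengths.

In the Cohen real model, obtained by adding $\om_2$ Cohen reals to a model of
GCH, Miller showed that the $\om_1$-Borel hierarchy has length $\om_1$ or
$\om_1+1$ \cite[Theorem 8]{miller}. Theorem \ref{cohen} gives the exact length,
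for every $\ka<\cc$ and any number of Cohen reals.

We describe sets by codes. A $\Pi_0$ code is a finite description of a clopen
set. For $\al>0$, a $\Pi_\al$ code is a conjunction
$\bigwedge_j\neg\ph_j$ in which each $\ph_j$ is a $\Pi_\be$ code for some
$\be<\al$. The \emph{size} of a code is the number of its subcodes. We write
$\ph(x)$ if $x$ satisfies $\ph$, and put $[\ph]=\{x:\ph(x)\}$. The statement
$\ph(x)$ is absolute between transitive models. The $\Pg_\al(\ka)$ sets are
those with a $\Pi_\al$ code of size at most $\ka$.

\begin{theorem}\label{ma}
(MA$+\neg$CH) For $1\leq\al\leq\om_1$ there is a $\Pg_\al(\om_1)$ subset of
$2^\om$ which is not $\Sg_\al\lc$. Hence the $\lc$-Borel hierarchy has length
at least $\om_1+1$.
\end{theorem}

The proof uses four lemmas, which will also be needed later. The first is the
usual truth lemma of forcing, with a count of the dense sets.

\begin{lemma}\label{truth}
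Let $\dot x$ be a $\PP$-name for an element of $2^I$ and $\ph$ a code of size
at most $\ka$. There are $\ka$ dense sets with the following property. If a
filter $G$ meets them, and $x$ agrees with every value of $\dot x$ decided by
a member of $G$, then $\ph(x)$ holds iff some member of $G$ forces
$\ph(\dot x)$.
\end{lemma}
\proof
For each $\Pi_0$ subcode, take the conditions deciding the coordinates which
it mentions. For each subcode $\chi=\bigwedge_j\neg\chi_j$, take the
conditions which force $\chi(\dot x)$ or force one of the $\chi_j(\dot x)$.
Then some member of $G$ forces $\chi(\dot x)$ iff no member forces any
$\chi_j(\dot x)$. The lemma follows by induction on subcodes.
\qed

Miller \cite[Lemma 3]{miller} uses a Q-set to map $2^\om$ onto $2^{\om_1}$. We
need such a map under which preimages are never simpler than the original
sets. It comes from almost disjoint forcing \cite{martin}, by a computation
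like that for Vaught's transform \cite{vaught}.

\begin{lemma}\label{transfer}
Assume MA and $|I|<\cc$. There is a map $F:2^\om\to2^I$ such that preimages of
clopen sets are Borel and, for all $A\su2^I$ and $\al\geq1$, if $F^{-1}(A)$ is
$\Sg_\al\lc$ then so is $A$.
\end{lemma}
\proof
Fix almost disjoint infinite sets $a_i\su\om$ for $i\in I$. Let $F(y)(i)=1$
iff $y(n)=1$ for infinitely many $n\in a_i$.

Let $\AD$ consist of the pairs $(s,u)$ with $s\in2^{<\om}$ and $u\su I$ finite.
Put $(t,v)\leq(s,u)$ if $s\su t$, $u\su v$, and $t(n)=0$ whenever
$|s|\leq n<|t|$ and $n\in\bigcup_{i\in u}a_i$. For $x\in2^I$, let $\AD_x$ be
the suborder of those $(s,u)$ for which $x$ vanishes on $u$. It is
$\si$-centered. Let $\dot y$ name the union of the first coordinates of the
generic filter. The dense sets which ensure that this union is a real $y$ with
$F(y)=x$ number at most $|I|+\om$.

For a code $\ph$ of size less than $\cc$ and $r\in\AD$, put
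$$B(\ph,r)=\{x\in2^I: r\in\AD_x\mbox{ and }r\forces_{\AD_x}\ph(\dot y)\}.$$
The set $\{x:r\in\AD_x\}$ is clopen. If $\ph$ is $\Pi_0$, then $r=(s,u)$
forces $\ph(\dot y)$ iff every sufficiently long $t$ with $(t,u)\leq r$
satisfies $\ph$. This does not depend on $x$, so $B(\ph,r)$ is clopen. If
$\ph=\bigwedge_j\neg\ph_j$, then
$$B(\ph,r)=\{x:r\in\AD_x\}\setminus\bigcup_j\bigcup_{r'\leq r}B(\ph_j,r').$$
By induction, $B(\ph,r)$ is $\Pg_\al\lc$ whenever $\ph$ is $\Pi_\al$.

It suffices to prove the lemma for $\Pg$ in place of $\Sg$. Suppose that
$F^{-1}(A)=[\ph]$ for such a code $\ph$. If some condition of $\AD_x$ forces
$\ph(\dot y)$, then MA and Lemma \ref{truth} give $y\in[\ph]$ with $F(y)=x$, so
$x\in A$. Likewise, if some condition forces $\neg\ph(\dot y)$, then
$x\notin A$. Hence $A=B(\ph,(\emptyset,\emptyset))$.
\qed

Next we define the sets which witness our lower bounds. They are transfinite
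versions of the alternating formulas of Sipser \cite{sipser}. The argument
with them takes the place of the Steel forcing used in \cite{miller}.

Fix $\al\geq1$ and a sequence $(\lam_\be:\be<\al)$ of infinite cardinals. For
$\be\leq\al$ let
$$J_\be=\{(\ga,i):\ga<\be,\ i<\lam_\ga\}.$$
Define a well-founded tree $T$ of finite sequences as follows. The root
$\emptyset$ has rank $\al$. The children of a node $t$ of rank $\be$ are the
sequences $tj$ for $j\in J_\be$, and $tj$ has rank $\ga$ when $j=(\ga,i)$. Let
$I$ be the set of leaves, that is, of nodes of rank $0$. For a leaf $t$ let
$\psi_t(x)$ say that $x(t)=1$. For any other node let
$\psi_t=\bigwedge_j\neg\psi_{tj}$. Then $\psi=\psi_\emptyset$ is a $\Pi_\al$
code of size $|T|$ for a subset of $2^I$.

Call a node \emph{inner} if it is neither the root nor a leaf. A
\emph{selector} is a function $w$ which assigns to each inner node $s$, of
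rank $\be$ say, an element $w(s)\in J_\be$. We write $w[s/k]$ for the result
of changing the value at $s$ to $k$.

Given $w$, define $0$--$1$ valued functions $x^1_t$ and $x^0_t$ on the leaves
extending $t$. For a leaf put $x^e_t(t)=e$. For other nodes put
$$x^1_t=\bigcup_jx^0_{tj},\qquad
x^0_t=x^1_{tw(t)}\cup\bigcup_{j\neq w(t)}x^0_{tj},$$
omitting $x^0_t$ when $t$ is the root. By induction, $x^1_t$ satisfies $\psi_t$
and $x^0_t$ does not.

Now define points $y_t=y_t(w)\in2^I$. Let $y_\emptyset=x^1_\emptyset$. If $s$
is a child of $t$, obtain $y_s$ from $y_t$ by replacing its values on the
leaves extending $s$ with $x^1_s$. The value of $y_t(w)$ at a leaf depends only
on the values of $w$ at the initial segments of that leaf. If $s$ is an inner
child of $t$ and $sk$ is a child of $s$, then
\begin{equation}\label{switch}
y_{sk}(w)=y_t(w[s/k]).
\end{equation}
Indeed, both sides equal $x^1_{sk}$ above $sk$, equal $x^0_{sj}$ above $sj$ for
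$j\neq k$, and equal $y_t(w)$ elsewhere.

Let $\Phi$ be a family of codes. We say that $w$ \emph{suits} $\Phi$ if the
following holds. Whenever $\ph\in\Phi$, the node $t$ has rank greater than
$\be>0$, and $\ph(y_t(w))$, there is a child $s$ of $t$ of rank $\be$ such
that
$$\ph(y_t(w[s/k]))\mbox{ for all }k\in J_\be.$$

\begin{lemma}\label{tree}
Suppose that every family of at most $\ka$ codes, each of size at most $\ka$,
is suited by some selector. Then $[\psi]$ is not $\Sg_\al(\ka)$.
\end{lemma}
\proof
Suppose that $[\psi]=\bigcup_{i<\ka}[\chi_i]$, where each $\chi_i$ has size at
most $\ka$ and is $\Pi_\be$ for some $\be<\al$. Let $w$ suit the family $\Phi$
of all subcodes of the $\chi_i$. We prove by induction on $\be$:
\begin{quote}
If $\ph\in\Phi$ is $\Pi_\be$, the rank of $t$ exceeds $\be$, and $\ph(y_t)$
holds, then $\ph(y_s)$ holds for some child $s$ of $t$.
\end{quote}
For $\be=0$, choose a child $s$ which is a leaf not mentioned by $\ph$. This
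works because $y_s$ and $y_t$ differ only at $s$.

For $\be>0$, let $\ph=\bigwedge_j\neg\ph_j$. Since $w$ suits $\Phi$, by
(\ref{switch}) there is a child $s$ of rank $\be$ with $\ph(y_{sk})$ for all
$k\in J_\be$. If $\ph(y_s)$ failed, some $\ph_j(y_s)$ would hold. The inductive
hypothesis would then give $\ph_j(y_{sk})$ for some $k$, contradicting
$\ph(y_{sk})$. This completes the induction.

Since $y_\emptyset\in[\psi]$, some $\chi_i(y_\emptyset)$ holds. So
$\chi_i(y_s)$ holds for some child $s$ of the root. But $y_s$ satisfies
$\psi_s$, and so $y_s\notin[\psi]$.
\qed

\begin{lemma}\label{generic}
Suppose that $\al\leq\om_1$, all $\lam_\be=\om$, and $\ka\geq|T|$. Let $\CC$ be
the poset of finite parts of selectors. If any $\ka$ dense subsets of $\CC$ are
met by a filter, then $[\psi]$ is not $\Sg_\al(\ka)$.
\end{lemma}
\proof
Let $\Phi$ be a family as in Lemma \ref{tree}, and let $\dot w$ name the
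generic selector. Take a filter $G$ whose union is a selector $w$, and which
meets the dense sets of Lemma \ref{truth} for all $\ph\in\Phi$ and all the
names $y_t(\dot w)$. We show that $w$ suits $\Phi$.

Suppose that $\ph(y_t(w))$ holds and $t$ has rank greater than $\be>0$. Some
$p\in G$ forces $\ph(y_t(\dot w))$. Choose a child $s$ of $t$ of rank $\be$
outside $\dom(p)$. Changing the value at $s$ turns a generic selector extending
$p$ into another one. By (\ref{switch}), $p$ forces $\ph(y_{sk}(\dot w))$ for
every $k\in J_\be$. Hence $\ph(y_{sk}(w))$ holds for every such $k$.
\qed

We can now prove Theorem \ref{ma}. Take all $\lam_\be=\om$. The poset $\CC$ is
ccc, since it is a finite support product of countable posets. By MA and Lemma
\ref{generic}, $[\psi]$ is not $\Sg_\al\lc$. If $\al$ is countable, then $2^I$
is a copy of $2^\om$ and we are done. If $\al=\om_1$, take $F$ from Lemma
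\ref{transfer}. The set $F^{-1}([\psi])$ is not $\Sg_{\om_1}\lc$. It is an
intersection of $\om_1$ Borel sets, so it is $\Pg_{\om_1}(\om_1)$.
\qed

\bigskip
The next theorem answers Miller's question. Its hypothesis has the least
possible consistency strength, since a weakly inaccessible cardinal is
inaccessible in $L$.

\begin{theorem}\label{values}
Assume GCH and let $\theta$ be inaccessible. Let $\ell$ be one of the following
ordinals:
\begin{enumerate}
\item[(a)] $\rho^++1$, where $\rho<\theta$ is an infinite regular cardinal;
\item[(b)] $\theta$;
\item[(c)] $\rho^++2$, where $\rho<\theta$ is an infinite regular cardinal;
\item[(d)] $\om_1+\ga+3$, where $\ga<\theta$.
\end{enumerate}
Then in some cofinality preserving generic extension MA holds, $\cc=\theta$,
and the $\lc$-Borel hierarchy has length exactly $\ell$.
\end{theorem}

Each model is built in two steps. First we force with a cofinality preserving
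poset $\PP$ to get $V_1=V[G]$, in which $2^{<\theta}=\theta$. Then we force
MA$+\cc=\theta$ to get $V_2$. For this we use the Solovay--Tennenbaum iteration
\cite{st}, a finite support iteration of length $\theta$ of ccc posets of size
less than $\theta$. Its proper initial segments have dense subsets of size less
than $\theta$, and each bounded subset of $\theta$ in $V_2$ appears at one of
these stages.

We first give criteria for lower and upper bounds in $V_2$, and then choose
$\PP$. A poset is \emph{$\ka$-closed} if decreasing sequences of length less
than $\ka$ have lower bounds. We identify conditions which extend each other.

For regular $\ka<\theta$, let $\Add(\ka)$ be the poset of partial functions from
$\theta$ to $\ka$ of size less than $\ka$. This is the forcing for adding
$\theta$ Cohen subsets of $\ka$. Our poset $\PP$ will include $\Add(\ka)$ for
certain $\ka$, and so add generic functions $g_\ka:\theta\to\ka$. For each such
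$\ka$, each $z<\theta$ and each permutation $\si$ of $\ka$, it will have an
automorphism $\pi^\ka_{z,\si}$, with inverse $\pi^\ka_{z,\si^{-1}}$. This
automorphism changes $g_\ka(z)$ to $\si(g_\ka(z))$ and preserves all other
values of all these functions. Moreover:
\begin{enumerate}
\item[$(*)$] Each bounded subset of $\theta$ in $V_1$ has a nice name involving
fewer than $\theta$ conditions. Each condition is fixed by all
$\pi^\ka_{z,\si}$ with $z<\theta$ sufficiently large.
\end{enumerate}
Call a pair $(\lam,\nu)$ of infinite cardinals \emph{free} if one of these
$\ka$ satisfies $\ka\geq\nu$ and has the following property in $V$. For every
$Z\su\theta$ of size $\lam$ and every group $\Gamma$ of permutations of $\ka$
with $|\Gamma|=\nu$, there are densely many $p\in\PP$ such that, for some
$z\in Z$, the conditions $\pi^\ka_{z,\si}(p)$ for $\si\in\Gamma$ have a common
extension.

\begin{lemma}\label{lower}
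Assume $(*)$. Let $1\leq\al<\theta$ and let $(\lam_\be:\be<\al)\in V$ be a
sequence of infinite cardinals below $\theta$. Suppose that
$(\lam_\be,|J_\be|)$ is free whenever $0<\be<\al$. Then in $V_2$ the length of
the $\lc$-Borel hierarchy exceeds $\al$.
\end{lemma}
\proof
The tree $T$ has size less than $\theta$. By Lemmas \ref{transfer} and
\ref{tree}, it suffices to suit a given family $\Phi\in V_2$ of fewer than
$\theta$ codes, each of size less than $\theta$.

We have $\Phi\in V_1[H]$, where $H$ is generic over $V_1$ for a poset of size
less than $\theta$. Let $X\in V_1$ be a bounded subset of $\theta$ which codes
this poset and a list of names for the members of $\Phi$. By $(*)$ there are a
name $\dot X$ for $X$ and $z_0<\theta$ such that $\dot X$ is fixed by all
$\pi^\ka_{z,\si}$ with $z\geq z_0$.

Make the following choices in $V$. Take distinct ordinals
$z_s\in[z_0,\theta)$ for $s\in T$. For $0<\be<\al$, let $\ka(\be)$ witness that
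$(\lam_\be,|J_\be|)$ is free. Give $J_\be$ a group structure and identify
$\ka(\be)$ with $J_\be\times\ka(\be)$. Let $\Gamma_\be$ be the group of
translations of the first coordinate.

For an inner node $s$ of rank $\be$, let $w(s)$ be the first coordinate of
$g_{\ka(\be)}(z_s)$. This defines a selector $w\in V_1$, with canonical name
$\dot w$. We show that it suits $\Phi$.

Suppose that $\ph\in\Phi$, that $\ph(y_t(w))$ holds, and that $t$ has rank
greater than $\be>0$. Some $r\in H$ forces $\dot\ph(y_t(w))$ over $V_1$. Write
this assertion about $r$ as a statement $\Theta(w,X)$ in $V_1$, whose other
parameters lie in $V$. Take $p_0\in G$ forcing $\Theta(\dot w,\dot X)$.

Apply freeness to $\Gamma_\be$ and the set of $z_s$ for the children $s$ of $t$
of rank $\be$. As $\Gamma_\be$ contains the identity, the resulting common
extensions are dense below $p_0$. So there are $p\leq p_0$ and such a child $s$
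for which $G$ contains $\pi^{\ka(\be)}_{z_s,\si}(p)$ for all $\si\in\Gamma_\be$.

It follows that each filter $\pi^{\ka(\be)}_{z_s,\si}[G]$, for
$\si\in\Gamma_\be$, contains $p$. These filters are generic, generate the same
model $V_1$, and evaluate $\dot X$ as $X$. Their evaluations of $\dot w$ are
exactly the selectors $w[s/k]$ for $k\in J_\be$. So $\Theta(w[s/k],X)$ holds in
$V_1$ for every $k$. Since $r\in H$, we get $\ph(y_t(w[s/k]))$ for every $k$.
\qed

For upper bounds we approximate a code by smaller ones. This is the method of
\cite[Lemma 12]{miller}, which Miller credits in part to Carlson; compare also
Kueker \cite{kueker}. List the subcodes of $\ph$ as $(\ph_i:i<\lam)$ with
$\ph_0=\ph$, allowing repetitions. Write each conjunction in the form
$\ph_i=\bigwedge_{j\in K_i}\neg\ph_j$ with $K_i\su\lam$. For $a\su\lam$ define
recursively
$$\ph_i^a=\bigwedge_{j\in K_i\cap a}\neg\ph_j^a,$$
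leaving the $\Pi_0$ codes unchanged. Put $\ph^a=\ph_0^a$. If $0\in a$, this
code has size at most $|a|$.

For $f:\lam\to\lam$, call $a$ \emph{$f$-closed} if $0\in a$ and $f[a]\su a$.
Given a point $x$, choose $f_x:\lam\to\lam$ so that whenever a conjunction
$\ph_i$ fails at $x$, we have $f_x(i)\in K_i$ and $\ph_{f_x(i)}(x)$. If $a$ is
$f_x$-closed, then by induction $\ph_i^a$ and $\ph_i$ agree at $x$ for all
$i\in a$. In particular,
\begin{equation}\label{approx}
\ph^a(x)\iff\ph(x)\qquad\mbox{for every $f_x$-closed }a.
\end{equation}

Let $\dd_\nu$ be the least size of a family in $\nu^\nu$ which dominates every
function. For regular $\nu$ it makes no difference whether domination is
eventual or everywhere.

\begin{lemma}\label{upper}
Work in $V_2$. Let $\lam,\nu<\theta$ be infinite cardinals, with $\nu$ regular
and uncountable. Suppose that every code of size less than $\nu$ defines a
$\Pg_\al\lc$ set, and that one of the following holds:
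\begin{enumerate}
\item[(i)] For every $f:\lam\to\lam$ there is $h:\lam\to[\lam]^{<\nu}$ in $V$
with $f(i)\in h(i)$ for all $i$.
\item[(ii)] $\lam=\nu$ and $\dd_\nu<\theta$.
\end{enumerate}
Then every $\lam$-Borel set is both $\Sg_{\al+1}\lc$ and $\Pg_{\al+1}\lc$.
\end{lemma}
\proof
In case (i), let $h$ range over all maps $\lam\to[\lam]^{<\nu}$ in $V$. Let
$C_h$ consist of the $a\in[\lam]^{<\nu}\cap V$ such that $0\in a$ and
$h(i)\su a$ for all $i\in a$. In case (ii), let $h$ range over an everywhere
dominating family of size $\dd_\nu$, and let $C_h$ be the set of $h$-closed
ordinals below $\nu$.

Since $\theta$ is inaccessible in $V$, in both cases there are fewer than
$\theta$ sets $C_h$, each of size less than $\theta$. Any two of them meet. For
every $f:\lam\to\lam$, one of them consists of $f$-closed sets. So
(\ref{approx}) gives
$$[\ph]=\bigcup_h\bigcap_{a\in C_h}[\ph^a]$$
for every code $\ph$ of size at most $\lam$. This set is $\Sg_{\al+1}\lc$, and
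the same argument applies to its complement.
\qed

The assumption on small codes always holds with $\al=\nu$. Condition (i) holds
for all $\lam$ if $V_2$ is a $\nu$-cc extension of $V$.

\bigskip
We can now prove case (a) of Theorem \ref{values}. Take $\PP=\Add(\rho)$. It
satisfies $(*)$. The pair $(\rho,\rho)$ is free, since a condition mentions
fewer than $\rho$ coordinates. Lemma \ref{lower}, with $\al=\rho^+$ and all
$\lam_\be=\rho$, shows that the length exceeds $\rho^+$. The model $V_2$ is a
$\rho^+$-cc extension of $V$. By Lemma \ref{upper}(i) with $\al=\nu=\rho^+$, the
length is at most $\rho^++1$.

For case (b), let $\PP$ be the Easton product \cite{easton} of the posets
$\Add(\ka)$ for all regular $\ka<\theta$. It preserves cofinalities and forces
$2^{<\theta}=\theta$. For regular $\lam<\theta$, every subset of $\lam$ in $V_1$
is added by the product of the factors with $\ka\leq\lam$, which is
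$\lam^+$-cc. Each condition has size less than $\theta$. So $(*)$ holds. As in
case (a), the length exceeds $\rho^+$ for every regular $\rho<\theta$. Hence it
is $\theta$.

\bigskip
For the other two cases we follow $\Add(\ka)$ by a forcing which makes
$\dd_\ka$ small. Suppose that $\ka=\ka^{<\ka}$ is uncountable. Let $\DD(\ka)$ be
the iteration of $\ka$-Hechler forcing, of length $\ka^+$, in the form used by
Cummings and Shelah \cite[Theorem 1]{cs}. A condition assigns to fewer than
$\ka$ ordinals $\eta<\ka^+$ a pair $(s_\eta,\dot f_\eta)$. Here
$s_\eta\in\ka^{<\ka}$, and $\dot f_\eta$ is a nice name, over the first $\eta$
steps, for an element of $\ka^\ka$. A stronger condition may have larger domain
and end-extends each $s_\eta$. Its restriction to $\eta$ must force that the new
values of $s_\eta$ lie above the old $\dot f_\eta$, and that the new
$\dot f_\eta$ is pointwise at least the old one.

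By the cited theorem, $\DD(\ka)$ is $\ka$-closed and $\ka^+$-cc, and it forces
$\dd_\ka=\ka^+$. Since we use nice names, $\DD(\ka)\su H(\ka^+)$.

Let $\QQ(\ka)$ be the dense set of those
$(a,\dot d)\in\Add(\ka)*\dot\DD(\ka)$ for which $a$ decides $\dom(\dot d)$ and
the sequence of the $s_\eta$. The \emph{stem} of $(a,\dot d)$ consists of $a$
together with this sequence. We regard it as a single partial function, of size
less than $\ka$, on the disjoint union of $\theta$ and $\ka^+$.

\begin{lemma}\label{block}
The poset $\QQ(\ka)$ forces $\dd_\ka=\ka^+$ and has these properties.
\begin{enumerate}
\item A decreasing sequence of length less than $\ka$ has a lower bound whose
stem is the coordinatewise union of the stems.
\item Any fewer than $\ka$ conditions whose stems agree on their common domains
have a common extension. Hence $\QQ(\ka)$ is $\ka^+$-cc.
\item Each $\pi^\ka_{z,\si}$ extends to an automorphism of $\QQ(\ka)$. It
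preserves the stem of $(a,\dot d)$ if $z\notin\dom(a)$. A given condition is
fixed by all $\pi^\ka_{z,\si}$ with $z$ outside some set of size $\ka$.
\end{enumerate}
\end{lemma}
\proof
For (1) and (2), take the coordinatewise union of the stems. At each $\eta$,
take a name for the pointwise supremum of the functions $\dot f_\eta$ which
occur. The chain condition follows by the $\Delta$-system lemma.

For (3), the poset $\DD(\ka)$ is definable from $\ka$ in the extension by
$\Add(\ka)$. So $\pi=\pi^\ka_{z,\si}$ induces the automorphism
$(a,\dot d)\mapsto(\pi a,\pi\dot d)$. It does not change the decided sequence of
the $s_\eta$. Finally, $\dot d$ names a member of $H(\ka^+)$, which is coded by
a subset of $\ka$. A nice name for this subset mentions at most $\ka$
coordinates $z$.
\qed

For case (c), take $\PP=\QQ(\rho^+)\times\Add(\rho)$. After forcing with the
first factor, the second is still $\rho$-closed and $\rho^+$-cc. So $\PP$
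preserves cofinalities, is $\rho^{++}$-cc, and satisfies $(*)$. Also
$\dd_{\rho^+}=\rho^{++}$ in $V_2$.

The pair $(\rho,\rho)$ is free as before, and $(\rho^{++},\rho^+)$ is free by
Lemma \ref{block}(3). Apply Lemma \ref{lower} with $\al=\rho^++1$, taking
$\lam_\be=\rho$ for $\be<\rho^+$ and $\lam_{\rho^+}=\rho^{++}$. It shows that the
length exceeds $\rho^++1$. By Lemma \ref{upper}(ii), every $\rho^+$-Borel set is
$\Pg_{\rho^++1}\lc$. By Lemma \ref{upper}(i) with $\nu=\rho^{++}$, the length is
at most $\rho^++2$.

\bigskip
For case (d) we use $\QQ(\ka)$ at many consecutive regular cardinals, gaining
one level at each. Fix a regular uncountable $\tau$ with $\ga<\tau<\theta$.
Define $\ka_\xi$ for $\xi\leq\ga$ by
$$\ka_0=\tau^+,\qquad\ka_{\xi+1}=\ka_\xi^+,\qquad
\ka_\de=\mu_\de^+\mbox{ where }\mu_\de=\sup_{\xi<\de}\ka_\xi.$$
Here and below $\de$ denotes a nonzero limit ordinal. Each $\mu_\de$ is singular.

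The product of the factors below $\mu_\de$ is not $\ka_\de$-cc, so the argument
which kept $\dd_{\rho^+}$ small in case (c) does not apply at $\ka_\de$. We use
instead the tail forcing of Cummings and Shelah \cite{cs}, who attribute the
idea to Magidor and Shelah. We prove the facts about it which we need.

Define posets $\TS_\xi$, for $\xi\leq\ga+1$, and $\RR_\de$ by simultaneous
recursion. A condition in $\TS_\xi$ is a function $p$ on $\xi$ as follows.
\begin{enumerate}
\item If $\zeta<\xi$ is zero or a successor, then $p(\zeta)\in\QQ(\ka_\zeta)$.
We say that \emph{$p\leq q$ at $\zeta$} if $p(\zeta)\leq q(\zeta)$.
\item If $\de<\xi$, then $p(\de)$ is an $\RR_\de$-name for a member of
$\QQ(\ka_\de)$ as computed in $V^{\RR_\de}$. We say that \emph{$p\leq q$ at
$\de$} if $p\res\de\forces_{\RR_\de}p(\de)\leq q(\de)$.
\end{enumerate}
In $\TS_\xi$, $p\leq q$ means that $p\leq q$ at every coordinate. The poset
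$\RR_\de$ has the same conditions as $\TS_\de$, but there $p$ extends $q$ if
$p\leq q$ at all sufficiently large $\zeta<\de$.

Changing a bounded part of a condition in $\RR_\de$ gives an equivalent
condition. It follows that for $\zeta$ zero or a successor we have a
factorization
$$\TS_\xi=\TS_\zeta\times\TS_{[\zeta,\xi)},$$
and that $\TS_{[\zeta,\de)}$ projects onto $\RR_\de$ when $\zeta<\de$. Put
$\TS=\TS_{\ga+1}$ and let $W$ be its generic extension.

We shall use Easton's lemma \cite{easton}. Let $\nu$ be regular and uncountable,
and suppose that one factor of a product is $\nu$-cc and the other is
$\nu$-closed. Then the first is still $\nu$-cc after forcing with the second,
and every sequence of fewer than $\nu$ ordinals added by the product is added
by the first factor.

\begin{lemma}\label{tail}
The recursion is well defined, and the following hold.
\begin{enumerate}
\item $\TS_{[\zeta,\xi)}$ is $\ka_\zeta$-closed, and $\RR_\de$ adds no
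$\mu_\de$-sequences of ordinals.
\item Call $p$ \emph{flat} if, for each $\de\in\dom(p)$, the condition
$p\res\de$ decides the stem of $p(\de)$. The flat conditions are dense, and
$\TS_{\xi+1}$ is $\ka_\xi^+$-cc.
\item Every $\ka_\xi$-sequence of ordinals in $W$ is added by $\TS_{\xi+1}$, and
its range is covered by a set in $V$ of size $\ka_\xi$. The poset $\TS$
preserves cofinalities.
\item In $W$ we have $\dd_{\ka_\xi}=\ka_\xi^+$ for all $\xi\leq\ga$.
\end{enumerate}
\end{lemma}
\proof
(1) We prove this along with the recursion. Lower bounds are built one
coordinate at a time by Lemma \ref{block}(1), using names at limit coordinates.
For each $\zeta<\de$, the poset $\RR_\de$ is a projection of the
$\ka_\zeta^+$-closed poset $\TS_{[\zeta+1,\de)}$. So it adds no sequences of
length less than $\mu_\de$. Since $\mu_\de$ is singular, it adds none of length
$\mu_\de$. Thus $\ka_\de$ is still regular and $\ka_\de^{<\ka_\de}=\ka_\de$ in
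$V^{\RR_\de}$, and Lemma \ref{block} applies there.

(2) By (1), the stem of $p(\de)$ is forced to lie in $V$. So we can decide it by
strengthening $p\res\de$. Build a decreasing sequence of length
$(\ga+1)\cdot\om<\ka_0$, deciding the stem at each limit coordinate cofinally
often. The lower bound given by Lemma \ref{block}(1) is flat.

The stems of a flat condition in $\TS_{\xi+1}$ together form a partial function
of size less than $\ka_\xi$, with values in a fixed set of size $\ka_\xi$. By
the $\Delta$-system lemma, among $\ka_\xi^+$ flat conditions there are two for
which these functions agree on their common domain. Lemma \ref{block}(2),
applied one coordinate at a time, gives a common extension.

(3) The first assertion follows from (1), (2) and Easton's lemma. It shows that
no larger regular cardinal acquires cofinality $\ka_\xi$. No other change of
cofinality is possible, since $\TS$ is $\ka_0$-closed and $\ka_\ga^+$-cc.

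(4) By (3) it suffices to work in the extension by $\TS_{\xi+1}$. If $\xi$ is
zero or a successor, then $\TS_{\xi+1}=\TS_\xi\times\QQ(\ka_\xi)$, and $\TS_\xi$
is $\ka_\xi$-cc after forcing with $\QQ(\ka_\xi)$. So the dominating family added
by $\QQ(\ka_\xi)$ remains dominating.

Now let $\xi=\de$ and $\ka=\ka_\de$. Let $K$ be generic for $\TS_{\de+1}$, and
let $W'$ be the intermediate extension by $\RR_\de*\dot\QQ(\ka)$. Since
$\dd_\ka=\ka^+$ in $W'$, it suffices to bound each $f:\ka\to\ka$ in $V[K]$ by a
function in $W'$. Fix a name $\dot f$.

For $\zeta<\de$, let $r^\zeta$ be the result of making $r$ trivial at the
coordinates $\leq\zeta$. After forcing with $\TS_{[\zeta+1,\de+1)}$, the poset
$\TS_{\zeta+1}$ is still $\ka$-cc, so the possible values of $\dot f(i)$ are
bounded in $\ka$. Hence the set of $r$ for which $r^\zeta$ forces some specific
bound below $\ka$ on $\dot f(i)$ is dense and open. The intersection $D_i$ of
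these sets, over $\zeta<\de$, is dense by $\ka_0$-closure. For $r\in D_i$,
choose in $V$ an ordinal $b(r,i)<\ka$ such that
$$r^\zeta\forces\dot f(i)<b(r,i)\qquad\mbox{for all }\zeta<\de.$$

Let $K'$ be the set of $r$ such that $r\res\de$ is in the generic filter on
$\RR_\de$ and the value of $r(\de)$ is in the generic filter on $\QQ(\ka)$. Then
$K\su K'\in W'$. If $r\in K'$, some $p\in K$ satisfies $p\leq r$ at $\de$ and at
all sufficiently large coordinates below $\de$. So $r^\zeta\in K$ for some
$\zeta<\de$. Therefore the function
$$i\mapsto\min\{b(r,i):r\in D_i\cap K'\},$$
which belongs to $W'$, bounds $f$.
\qed

To prove case (d), take $\PP=\TS\times\Add(\om)$. It preserves cofinalities and
is $\ka_\ga^+$-cc. Counting nice names by induction shows that it has $\theta$
conditions up to equivalence, so $2^{<\theta}=\theta$ in $V_1$.

Let $\pi^{\ka_\xi}_{z,\si}$ act only on coordinate $\xi$. At a limit coordinate
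$\de$ it acts inside $V^{\RR_\de}$. This gives an automorphism of $\PP$, because
the posets $\RR_\de$ for $\de>\xi$ ignore coordinate $\xi$. For the same reason
the generic functions at the other coordinates are unchanged.

Each condition is fixed by all $\pi^{\ka_\xi}_{z,\si}$ with $z$ outside some set
in $V$ of size $\ka_\xi$. This is Lemma \ref{block}(3), except that at a limit
coordinate $\de$ we must cover the exceptional set by one in $V$. We can do so
because $\RR_\de$, being a projection of $\TS_{\de+1}$, is $\ka_\de^+$-cc. Hence
$(*)$ holds and $(\ka_\ga^+,\ka_\ga)$ is free. The factor $\Add(\om)$ makes
$(\om,\om)$ free.

The pair $(\ka_\xi,\nu)$ is free for every infinite $\nu<\ka_\xi$. To see this,
take a flat condition $p$ and a set $Z$ of size $\ka_\xi$. Choose $z\in Z$
outside the $\Add(\ka_\xi)$ part of the stem of $p(\xi)$. The conditions
$\pi^{\ka_\xi}_{z,\si}(p)$ differ only at coordinate $\xi$, where they have the
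same stem. By Lemma \ref{block}(2), any $\nu$ of them have a common extension.

Now put $\al=\om_1+\ga+2$ and
$$\lam_\be=\om\ \ (\be<\om_1),\qquad
\lam_{\om_1+\xi}=\ka_\xi\ \ (\xi\leq\ga),\qquad
\lam_{\om_1+\ga+1}=\ka_\ga^+.$$
We have $|J_\be|=\om$ for $0<\be<\om_1$. Also $|J_{\om_1+\xi}|<\ka_\xi$ for
$\xi\leq\ga$, and $|J_{\om_1+\ga+1}|=\ka_\ga$. By Lemma \ref{lower}, the length
exceeds $\om_1+\ga+2$.

For the upper bound we show by induction on $\xi\leq\ga$ that, in $V_2$,
\begin{equation}\label{level}
\mbox{every $\ka_\xi$-Borel set is }\Pg_{\om_1+\xi+2}\lc.
\end{equation}
Since $V_2$ is a $\ka_\ga^+$-cc extension of $V$, Lemma \ref{upper}(i) with
$\nu=\ka_\ga^+$ will then show that the length is at most $\om_1+\ga+3$.

The model $V_2$ is a ccc extension of $W$. So for each $f:\lam\to\lam$ in $V_2$
there is $f'\in W$, with countable sets as values, such that $f(i)\in f'(i)$ for
all $i$. If $\lam<\ka_0$, then $f'\in V$. By Lemma \ref{upper}(i) with
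$\al=\nu=\om_1$, every code of size less than $\ka_0$ defines a
$\Pg_{\om_1+1}\lc$ set. Also $\dd_{\ka_\xi}<\theta$ remains true in $V_2$. So
Lemma \ref{upper}(ii) gives (\ref{level}) for $\xi=0$, and it gives the successor
step.

It remains to treat $\xi=\de$. Put $\ka=\ka_\de$. Let $\mathcal A$ be the set of
sequences $a=(a_\zeta:\zeta<\de)\in V$ such that $0\in a_\zeta\su\ka$ and
$|a_\zeta|\leq\ka_\zeta$. By GCH in $V$, $|\mathcal A|=\ka$. Write $a\su^*b$ if
$a_\zeta\su b_\zeta$ for all sufficiently large $\zeta$. In $V$, any elements
$a^j$, for $j<\mu_\de$, have the $\su^*$-upper bound given by
$b_\zeta=\bigcup_{j<\ka_\zeta}a^j_\zeta$. So $\mathcal A$ has a cofinal
$\su^*$-increasing sequence of length $\ka$.

By Lemma \ref{tail}(4) there is therefore a family $\mathcal H\in W$ of $\ka^+$
maps from $\mathcal A$ to $\mathcal A$ with the following property. For every
$k:\mathcal A\to\mathcal A$ in $W$, some $h\in\mathcal H$ satisfies
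$k(a)\su^*h(a)$ for all $a$.

For $h\in\mathcal H$, consider the coordinatewise increasing sequences
$(a^j:j<\tau)\in W$ of members of $\mathcal A$ such that $h(a^j)\su^*a^{j+1}$ for
all $j$. Let $C_h$ be the set of their coordinatewise unions. Since $\TS$ is
$\tau^+$-closed, all sequences in $W$ of at most $\tau$ members of $\mathcal A$
lie in $V$. So $C_h\su\mathcal A$. Also any two sets $C_h$ and $C_{h'}$ meet,
since we can build one sequence for both maps by recursion in $W$.

We claim that for each $f:\ka\to\ka$ in $V_2$ there is $h\in\mathcal H$ such
that, for every $a\in C_h$, the set $a_\zeta$ is $f$-closed for all sufficiently
large $\zeta$. Take $f'\in W$ as above. By Lemma \ref{tail}(3) and the closure of
$\TS$, there is $k:\mathcal A\to\mathcal A$ in $W$ with
$\bigcup f'[a_\zeta]\su k(a)_\zeta$ for all $a$ and $\zeta$. Choose $h$ for this
$k$, and let $a\in C_h$ be the union of $(a^j:j<\tau)$. For each $j$ there is
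$\zeta_j<\de$ such that
$$f[a^j_\zeta]\su a^{j+1}_\zeta\qquad\mbox{whenever }\zeta_j\leq\zeta<\de.$$
As $\tau$ is regular and $\de<\tau$, a single value $\zeta^*$ occurs as $\zeta_j$
for cofinally many $j$. The sequence is coordinatewise increasing, so $a_\zeta$
is $f$-closed for all $\zeta\geq\zeta^*$. This proves the claim.

Since any two of the sets $C_h$ meet, the claim and (\ref{approx}) give
$$[\ph]=\bigcup_{h\in\mathcal H}\ \bigcap_{a\in C_h}\ \bigcap_{\eta<\de}\
\bigcup_{\eta<\zeta<\de}[\ph^{a_\zeta}]$$
for every code $\ph$ of size at most $\ka$. By the inductive hypothesis the
innermost unions are $\Sg_{\om_1+\de}\lc$. So $[\ph]$ is $\Sg_{\om_1+\de+2}\lc$,
and the same holds for its complement. This proves (\ref{level}) and completes
the proof of Theorem \ref{values}.
\qed

\begin{remark}
Theorem \ref{ma} and the proof of Lemma \ref{upper}(i) show that the length is
exactly $\om_1+1$ whenever MA$+\cc=\theta$ is obtained by ccc forcing over a
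model in which $\theta$ is inaccessible. In particular, Theorem \ref{ma} cannot
be extended to $\al=\om_1+1$.
\end{remark}

We turn to the Cohen real model.

\begin{theorem}\label{cohen}
Let $V[G]$ be obtained by adding $\mu$ Cohen reals to a model $V$ of GCH, and let
$\ka$ be an infinite cardinal less than the continuum of $V[G]$. In $V[G]$ the
$\ka$-Borel hierarchy has length
$$\om_1\mbox{ if }\cf(\ka)>\om,\qquad\ka^+\mbox{ if }\cf(\ka)=\om.$$
In particular, in the Cohen real model the $\om_1$-Borel hierarchy has length
exactly $\om_1$.
\end{theorem}

For countable cofinality we need the fact that small forcing does not simplify
sets of ground model points.

\begin{lemma}\label{small}
Let $|\PP|\leq\ka$ and $0<\al<\ka^+$. Suppose that $p\in\PP$ forces that
$\dot\chi$ is a $\Pi_\al$ code of size at most $\ka$ for a subset of $2^\ka$. Then
in the ground model the set $\{x\in2^\ka:p\forces\dot\chi(\check x)\}$ is
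$\Pg_\al(\ka)$.
\end{lemma}
\proof
We use induction on $\al$. We may assume that $p$ forces
$\dot\chi=\bigwedge_{j<\ka}\neg\dot\chi_j$. Let $D_j$ consist of those $q\leq p$
which either decide $\dot\chi_j$ to be a particular $\Pi_0$ code, or force it to
be $\Pi_\be$ for a particular $\be$ with $0<\be<\al$. Each $D_j$ is dense below
$p$. So the set in question is the complement of
$$\bigcup_{j<\ka}\ \bigcup_{q\in D_j}\{x:q\forces\dot\chi_j(\check x)\}.$$
Each term of this union is clopen or, by induction, $\Pg_\be(\ka)$ for some
$\be<\al$.
\qed

To prove Theorem \ref{cohen}, suppose first that $\cf(\ka)>\om$. Then
$\ka^\om=\ka$ in $V$. Also $\ka<\mu$, since for infinite $\mu$ the continuum is
$\mu$ unless $\cf(\mu)=\om$, in which case it is $\mu^+$. Any $\ka$ dense subsets
of a countable poset lie in an extension by $\ka$ of the Cohen reals, so they are
met by a filter in $V[G]$. By Lemma \ref{generic} for countable $\al$, the length
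is at least $\om_1$. For $\ka=\om_1$ this bound is \cite[Theorem 9]{miller}.

For the upper bound, let $\ph$ be a code of size at most $\ka$. It lies in a
model $M=V[G\res S]$ with $S\in V$ of size $\ka$. This model has $\ka$ reals.
Consider the triples $(f,g,s)$ such that $f,g:2^\om\to2^\om$ are Borel maps coded
in $M$, and $s\in2^{<\om}$ forces $\ph(f(\dot r))$ over $M$. Here $\dot r$ names
the Cohen real. There are at most $\ka$ such triples. For each of them put
$$E(f,g,s)=\{x: g(x)\mbox{ is Cohen over }M,\ s\su g(x),\ f(g(x))=x\}.$$
By the choice of $s$ and absoluteness, $E(f,g,s)\su[\ph]$.

The set $E(f,g,s)$ is the intersection of one Borel set with the sets
$g^{-1}(U)$, where $U$ ranges over the $\ka$ dense open sets coded in $M$. Since
$g$ is a single Borel map, these sets all lie in one class ${\bf\Sigma}^0_\eta$
with $\eta<\om_1$. So $E(f,g,s)$ is $\Pg_{\eta+1}(\ka)$.

We claim that every $x\in[\ph]\setminus M$ lies in one of these sets. The real
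$x$ belongs to an extension of $M$ by one Cohen real. Take a name $\dot x$ for
it. In $M$, the Boolean values $\|\dot x\in B\|$, for Borel $B$, form a
$\si$-subalgebra $\mathbb B$ of the Cohen algebra. By ccc it is a complete
subalgebra. It has a countable dense subset, consisting of the projections of the
basic conditions.

The generic filter on $\mathbb B$ contains no atom, since $x\notin M$. Below the
complement of the join of its atoms, $\mathbb B$ is atomless and hence isomorphic
to the Cohen algebra. So this filter is equivalent to a Cohen real $r$ over $M$,
and $x=f(r)$ for a Borel map $f$ coded in $M$. Each Boolean value
$\|\dot r(n)=1\|$ has the form $\|\dot x\in B_n\|$, with the sequence of Borel
sets $B_n$ coded in $M$. So $r=g(x)$ for a Borel map $g$ coded in $M$. Since
$\ph(f(r))$ holds, some $s\su r$ forces it. Then $x\in E(f,g,s)$, as claimed.

Thus $[\ph]$ is the union of the sets $E(f,g,s)$ and at most $\ka$ singletons. It
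is therefore $\Sg_{\om_1}(\ka)$, and the length is $\om_1$.

\medskip
Now suppose that $\cf(\ka)=\om$. The case $\ka=\om$ is Lebesgue's theorem, so
assume that $\ka$ is the supremum of increasing infinite cardinals $\nu_n$. Let
$X=(2^\ka)^V$ and $D=\bigcup_n(2^{\nu_n})^V$, regarded as sets of sequences. By
GCH, $|D|=\ka$. In $V[G]$ choose distinct reals $r_d$ for $d\in D$, and define
$$e:X\to(2^\om)^\om,\qquad e(x)=(r_{x\res\nu_n}:n<\om).$$
We identify $(2^\om)^\om$ with $2^\om$.

If $i<\nu_n$, then $x(i)=1$ iff the $n$th entry of $e(x)$ belongs to
$$\{r_d:d\in(2^{\nu_n})^V,\ d(i)=1\},$$
a set of size at most $\ka$. By induction on codes, for every code $\ph$ of size
at most $\ka$ on $2^\ka$ there is a $\ka$-Borel set $B\su2^\om$ with
$e^{-1}(B)=[\ph]\cap X$.

In the other direction, membership of $e(x)$ in a given clopen set depends only
on some $x\res\nu_n$. So the preimage of a clopen set is obtained from $X$ by
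removing at most $\ka$ sets of the form $\{x:d\su x\}$. It is thus the trace on
$X$ of a $\Pg_2(\ka)$ set. By induction, the preimage of a $\Pg_\al(\ka)$ set is
the trace of a $\Pg_{2+\al}(\ka)$ set.

Suppose that the length is at most $\al$, where $\om\leq\al<\ka^+$, so that
$2+\al=\al$. Let $\ph\in V$ be any code of size at most $\ka$ on $2^\ka$. By the
last two paragraphs, some $\Pi_\al$ code $\chi\in V[G]$ of size at most $\ka$
agrees with $\ph$ on $X$. It lies in an extension by at most $\ka$ of the Cohen
reals, and some condition of that forcing forces the agreement. By Lemma
\ref{small}, $[\ph]$ is $\Pg_\al(\ka)$ in $V$. So in $V$ every $\ka$-Borel subset
of $2^\ka$ is $\Pg_\al(\ka)$.

This contradicts the usual diagonal argument. As in \cite[Lemma 4]{miller}, there
is a $\ka$-Borel set $U\su2^\ka\times2^\ka$ whose sections include all
$\Pg_\al(\ka)$ subsets of $2^\ka$. At level one the parameter says which of the
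$\ka$ clopen sets to remove. At higher levels it is split into $\ka$ parameters
for the earlier levels. The set $\{x:(x,x)\notin U\}$ is $\ka$-Borel and is not a
section of $U$. Hence the length in $V[G]$ is $\ka^+$.
\qed

\begin{remark}
The first half of this proof uses only $\ka^\om=\ka<\mu$ in the ground model. For
$\ka=\om_1$ it is enough to add at least $\om_2$ Cohen reals to a model of CH.
\end{remark}

Theorems \ref{ma} and \ref{values} fall short of a complete list of the possible
lengths under MA. We have not decided the limit ordinals $\de$ with
$\om_1<\de<\cc$. Nor have we decided $\de+1$ and $\de+2$, except when $\de$ is the
successor of a regular cardinal.

\begin{question}
Can every ordinal $\ell$ with $\om_1<\ell\leq\cc$ be the length of the
$\lc$-Borel hierarchy in a model of MA with $\cc$ weakly inaccessible? The first
undecided value is $\om_1+\om$.
\end{question}

\end{document}
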